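# Holomorphic embedding for power grids with constant-power loads: real branch cuts, convergence guarantees, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holomorphic embedding load flow method (HELM) expands the voltages of a power grid in powers of the load level and evaluates Padé approximants of this series. It was introduced with the claim that it is complete: it finds the operable solution if one exists, and signals collapse otherwise. We prove this claim for every DC grid, with demands of either sign. For the voltage magnitudes we also prove it for every radial AC grid with a uniform R/X ratio. In these grids the approximants converge monotonically at every feasible load level, with an error bound that does not depend on the size of the grid, and infeasibility is detected after finitely many terms. We also prove that the claim is false for AC grids in general.

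## I. Introduction

Most computations in power system operation start from a solution of the power flow equations. Since [1] these equations have usually been solved by Newton's method, whose failure is ambiguous: there may be no solution, or the initial guess may have been poor. The holomorphic embedding load flow method of Trias [2], [3] was designed to remove this ambiguity. It multiplies all demands by a complex load level $s$, expands the voltages in powers of $s$, and evaluates Padé approximants. The method was put forward as *complete*, meaning that it returns the operable solution when that solution exists and signals voltage collapse when it does not. It was carried over to DC grids in [4] and developed further in, for example, [5].

The claim rests on Stahl's theorem [6], by which near-diagonal Padé approximants of an algebraic function converge in capacity outside a certain system of cuts. This leaves two gaps. Convergence in capacity says nothing about any given load level. Moreover, the cuts solve an extremal problem of potential theory, and may meet the real segment between no load and collapse. These difficulties are discussed and studied numerically in [7], [8]. To our knowledge, completeness has neither been proved for a class of grids of arbitrary size nor been rigorously refuted.

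This paper decides the question. Our tool comes from the work of Jeeninga, De Persis and van der Schaft on DC grids [9], [10]. There the Jacobian of the power flow equations becomes symmetric after scaling by the voltages, and its M-matrix property singles out the stable branch and the boundary of feasibility. We show that this structure survives at complex load levels, where it passes to the *imaginary part* of the scaled Jacobian. This forces all branch cuts onto the real axis.

### Contribution

We introduce *aligned* grids, a class that contains all DC grids and all radial AC grids with a uniform R/X ratio. No sign condition is placed on the demands. Our main results are the following.

**M1.** In an aligned grid, the reciprocal of each voltage magnitude is the Stieltjes transform of a probability measure. The voltages are holomorphic outside two real rays (Theorem 3.4).

**M2.** The closed gap between these rays is exactly the set of feasible load levels, and on it the embedding gives the high-voltage solution (Theorem 3.7).

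**M3.** At every feasible load level, including the point of collapse, the Padé approximants of the voltage magnitudes converge monotonically. Before collapse they converge geometrically, at a rate that does not depend on the number of buses (Theorem 4.2).

**M4.** A load level is infeasible if and only if some approximant vanishes at or before it (Theorem 4.3). For DC grids we bound the order at which this happens (Theorem 4.4).

**M5.** HELM is not complete for AC grids. In a radial grid with four buses, and also in a meshed grid whose lines all have positive resistance and reactance, the approximants follow a wrong solution although the operable solution exists (Theorem 5.3).

These results relate to earlier work as follows. The interval of feasible load levels and the high-voltage solution are known for DC grids [9]–[11] and for uniform radial grids [12]; see [13] for recent M-matrix results on radial grids. The new content of **M2** is that the cuts begin exactly where feasibility ends.

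For a DC grid whose demands all have the same sign, **M1** can also be deduced from the theory of quadratic vector equations [14]. That theory needs a nonnegative kernel, so it covers neither mixed signs nor AC flows. The step from **M1** and **M2** to **M3** is the classical theory of Markov functions [15]. The estimate behind **M5** follows the method of Pommerenke [16].

### Organization of the paper

Section II describes the model and the method. Section III studies the voltages at complex load levels (**M1**, **M2**). Section IV proves completeness for aligned grids (**M3**, **M4**). Section V gives the counterexample (**M5**), and Section VI concludes. Two auxiliary proofs are placed in the Appendix.

### Notation and matrix definitions

We write $[x]$ for the diagonal matrix with diagonal $x$, and $\mathbf 1$ for the vector of ones. Inequalities and moduli of vectors are taken entrywise. The imaginary unit is $\mathrm j$, and $\mathbb H$ is the open upper half-plane. A *Z-matrix* is a real square matrix with nonpositive off-diagonal entries.

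**Proposition 1.1** ([17, Ch. 6]). *Let $A$ be an irreducible Z-matrix. If $Av\ge0$ and $Av\neq0$ for some $v>0$, then $A$ is a nonsingular M-matrix; that is, $A$ is invertible and $A^{-1}\ge0$.*

## II. The model and the method

### A. The power grid model

A grid is a connected graph with a slack bus $0$, held at $V_0=1$, and load buses $1,\dots,n$. Each line has a complex admittance, and there are no shunts. Let $Y_{LL}$ be the block of the admittance matrix that belongs to the loads. We assume that it is nonsingular. The demands are $S\in\mathbb C^n\setminus\{0\}$.

**Definition 2.1.** An *operating point* at the load level $s\in\mathbb R$ is a vector $V\in\mathbb C^n$ with
$$[\bar V]\,Y_{LL}(V-\mathbf 1)+s\bar S=0. \tag{1}$$
The level $s$ is *feasible* if it has an operating point. An operating point $V$ is a *high-voltage solution* if $|V|\ge|\tilde V|$ for all operating points $\tilde V$ at the same level.

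### B. The holomorphic embedding method

HELM replaces $\bar V$ by an independent unknown $\hat V$ and considers, for complex $s$,
$$[\hat V]\,Y_{LL}(V-\mathbf 1)+s\bar S=0,\qquad [V]\,\bar Y_{LL}(\hat V-\mathbf 1)+sS=0. \tag{2}$$
By the implicit function theorem, (2) has a unique holomorphic solution near $s=0$ with $V(0)=\hat V(0)=\mathbf 1$. We call it the *germ*. Uniqueness gives $\hat V(s)=\overline{V(\bar s)}$, so the germ solves (1) for real $s$. The *voltage magnitudes* are the series
$$U_i:=(V_i\hat V_i)^{1/2},\qquad U_i(0)=1.$$

**Definition 2.2.** If the germ continues analytically along the real segment from $0$ to $s$, its value at $s$ is the *operable solution*.

This is the state that is reached by raising the load continuously from zero.

The Padé approximant of type $[l/m]$ to a power series $f$ is the rational function $A/B$ with $\deg A\le l$, $\deg B\le m$, $B\not\equiv0$ and $Bf-A=O(s^{l+m+1})$. HELM evaluates approximants with $|l-m|\le1$. We assume exact arithmetic throughout.

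### C. Aligned grids

Suppose that the line admittances are $c_{ik}e^{-\mathrm j\vartheta}$ with $c_{ik}>0$ and a common angle $\vartheta$. Put $c_{ik}=0$ if there is no line, and write $e^{-\mathrm j\vartheta}S_i=q_i+\mathrm jp_i$. Sums over $k$ run over the neighbours of $i$, including the slack bus.

**Definition 2.3.** Such a grid is *aligned* if there are real numbers $\phi_{ik}=-\phi_{ki}$, equal to zero on every line that lies on a cycle, such that $\sum_kc_{ik}\phi_{ik}=p_i$ for all loads $i$.

There are two main examples.

- A *DC grid* has $\vartheta=0$ and $S=q\in\mathbb R^n$. It is aligned with $\phi=0$, and $V=\hat V=U$. DC grids with several sources reduce to this form by a constant rescaling of the voltages [10, Sec. IV-C].
- A *radial grid with a uniform R/X ratio* is aligned for every $S$, since on a tree the equations for $\phi$ always have a solution.

The matrix $L:=e^{\mathrm j\vartheta}Y_{LL}$ is a grounded Laplacian. Each of its irreducible blocks contains a neighbour of the slack bus, so $L^{-1}\ge0$ by Proposition 1.1.

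We use the line variables of conic power flow [18], divided by $s$. Put $z=1/s$ and $x_0=z$. Consider the following system, with one unknown $x_i$ for each load and one unknown $w_{ik}=w_{ki}$ for each line:
$$\sum_kc_{ik}(x_i-w_{ik})+q_i=0, \tag{3}$$
$$w_{ik}^2=x_ix_k-\phi_{ik}^2. \tag{4}$$

**Lemma 2.4.** *For an aligned grid and large $|z|$, the system (3)–(4) has a holomorphic solution $(x(z),w(z))$ that is real for real $z$ and satisfies $x_i/z\to1$ and $w_{ik}/z\to1$ as $z\to\infty$. It is related to the germ by*
$$x_i=zU_i^2,\qquad \frac{V_i}{V_k}=\frac{w_{ik}+\mathrm j\phi_{ik}}{x_k},\qquad \frac{\hat V_i}{\hat V_k}=\frac{w_{ik}-\mathrm j\phi_{ik}}{x_k}. \tag{5}$$

*Proof.* With $v_0=1$, the equations
$$\sum_kc_{ik}\Big(v_i-\sqrt{v_iv_k-s^2\phi_{ik}^2}\Big)+sq_i=0$$
have the Jacobian $\frac12L$ at $(v,s)=(\mathbf 1,0)$. They therefore have a holomorphic solution $v(s)$ near $0$, which is real for real $s$. Put $x_i=zv_i$ and $w_{ik}=z\sqrt{v_iv_k-s^2\phi_{ik}^2}$.

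The angles $\theta_{ik}=\arcsin(s\phi_{ik}/\sqrt{v_iv_k})$ are antisymmetric and vanish on cycles. Hence $\theta_{ik}=\theta_i-\theta_k$ for functions $\theta_i$ with $\theta_0=0$. Let $V_i=\sqrt{v_i}\,e^{\mathrm j\theta_i}$ and $\hat V_i=\sqrt{v_i}\,e^{-\mathrm j\theta_i}$. Then $V_i\hat V_k=s(w_{ik}+\mathrm j\phi_{ik})$, and substitution shows that (2) holds. So $(V,\hat V)$ is the germ, and (5) follows. ∎

## III. The voltages at complex load levels

In this section and the next, the grid is aligned. We first show that (3)–(4) has no singular solution in the upper half-plane (Lemmas 3.1 and 3.2). This gives an integral representation of the voltages (Theorem 3.4). We then return to the real axis and locate the ends of the cuts (Theorem 3.7).

### A. The Jacobian in the upper half-plane

Let $\Sigma$ be the set of solutions $(z,x,w)$ of (3)–(4) all of whose coordinates lie in $\mathbb H$.

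**Lemma 3.1.** *Put $\beta_i=|q_i|+\sum_kc_{ik}|\phi_{ik}|$. On $\Sigma$ we have*
$$\operatorname{Im}x_i\ge\operatorname{Im}z,\qquad \operatorname{Im}w_{ik}\ge\operatorname{Im}z,\qquad |x|\le|z|\mathbf 1+2L^{-1}\beta.$$

*Proof.* By (4), the triangle inequality and the Cauchy–Schwarz inequality,
$$2(\operatorname{Im}w_{ik})^2=|w_{ik}^2|-\operatorname{Re}w_{ik}^2\ \ge\ |x_ix_k|-\operatorname{Re}(x_ix_k)\ \ge\ 2\operatorname{Im}x_i\operatorname{Im}x_k .$$
Put $\xi_i=(\operatorname{Im}x_i)^{1/2}$, so that $\operatorname{Im}w_{ik}\ge\xi_i\xi_k$. The imaginary part of (3) gives $\sum_kc_{ik}(\xi_i-\xi_k)\ge0$. Since $L^{-1}\ge0$, we obtain $\xi_i\ge\xi_0$, which proves the first two bounds.

Next, (4) gives $|w_{ik}|\le\frac12(|x_i|+|x_k|)+|\phi_{ik}|$. Inserting this in (3) yields $\frac12L(|x|-|z|\mathbf 1)\le\beta$, which proves the third. ∎

**Lemma 3.2.** *The Jacobian of (3)–(4) with respect to $(x,w)$ is nonsingular on $\Sigma$.*

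*Proof.* Let $(\dot x,\dot w)$ lie in its kernel. Put $\alpha_i=\dot x_i/x_i$ and $\alpha_0=0$. Linearizing (4) gives
$$\dot w_{ik}=\tfrac12\Big(w_{ik}+\frac{\phi_{ik}^2}{w_{ik}}\Big)(\alpha_i+\alpha_k).$$
Insert this in the linearization of (3), and use (3) to replace $\sum_kc_{ik}x_i$ by $\sum_kc_{ik}w_{ik}-q_i$. The result is
$$\sum_kc_{ik}\Big(w_{ik}(\alpha_i-\alpha_k)-\frac{\phi_{ik}^2}{w_{ik}}(\alpha_i+\alpha_k)\Big)-2q_i\alpha_i=0 .$$
Multiplying by $\bar\alpha_i$ and summing over the loads gives
$$\sum_{\text{lines}}c_{ik}\Big(w_{ik}|\alpha_i-\alpha_k|^2-\frac{\phi_{ik}^2}{w_{ik}}|\alpha_i+\alpha_k|^2\Big)-2\sum_iq_i|\alpha_i|^2=0. \tag{6}$$
The last sum is real, while $w_{ik}$ and $-1/w_{ik}$ lie in $\mathbb H$. The imaginary part of (6) therefore forces $\alpha_i=\alpha_k$ on every line. The grid is connected and $\alpha_0=0$, so $\dot x=0$ and $\dot w=0$. ∎

**Remark 3.3.** For a DC grid, the matrix of the form (6) is $z([V]L[V]-s[q])$. Up to the factor $z$, this is the symmetrized Jacobian of [10, Sec. III-B]. Its imaginary part is the grounded Laplacian with weights $c_{ik}\operatorname{Im}w_{ik}$, which is a nonsingular M-matrix. The demands drop out, and this is why their signs play no role.

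### B. An integral representation

We use the following theorem of Nevanlinna [19, Ch. 3]. Let $g$ be holomorphic on $\mathbb H$, with $\operatorname{Im}g<0$ and $zg(z)\to1$ as $z\to\mathrm j\infty$. Then $g(z)=\int(z-t)^{-1}d\nu(t)$ for a probability measure $\nu$ on $\mathbb R$. This measure has no mass on any open interval across which $g$ continues analytically with real values.

**Theorem 3.4 (M1).** *There are compactly supported probability measures $\nu_i$ on $\mathbb R$ such that*
$$\frac1{U_i(s)}=\int\frac{d\nu_i(t)}{1-st}. \tag{7}$$
*Let $[t_-,t_+]$ be the smallest interval that contains $0$ and all their supports. Put $s_\pm=1/t_\pm$, with $s_\pm=\pm\infty$ if $t_\pm=0$. Then $t_-<t_+$, and the germ continues holomorphically to*
$$\mathbb C\setminus\big((-\infty,s_-]\cup[s_+,\infty)\big).$$
*Moreover, $x(z)>0$, $w(z)>0$ and $x'(z)\ge\mathbf 1$ for real $z>t_+$.*

*Proof.* The projection $\Sigma\to\mathbb H$, $(z,x,w)\mapsto z$, is a local biholomorphism by Lemma 3.2. It is proper by Lemma 3.1 and (4). Hence it is a covering, and since $\mathbb H$ is simply connected, each sheet is the graph of a holomorphic function. The solution of Lemma 2.4 lies in $\Sigma$ for $z=\mathrm jT$ with $T$ large. It therefore continues to all of $\mathbb H$, with values in $\mathbb H$.

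With principal roots, $\zeta_i(z):=\sqrt z\sqrt{x_i(z)}$ maps $\mathbb H$ into $\mathbb H$. It equals $zU_i(1/z)$ for large $|z|$. Nevanlinna's theorem applied to $1/\zeta_i$ gives (7), and $\nu_i$ has compact support because $U_i$ is real analytic and positive near $0$.

Outside $[t_-,t_+]$, the integral $\int(z-t)^{-1}d\nu_i$ is holomorphic and does not vanish. The same then holds for $x_i=\zeta_i^2/z$, which is real on the real axis and positive for $z>t_+$. By (3), for $z\in\mathbb H$,
$$0<c_{ik}\operatorname{Im}w_{ik}\le\Big(\sum_lc_{il}\Big)\operatorname{Im}x_i .$$
The right-hand side tends to $0$ as $z$ approaches $\mathbb R\setminus[t_-,t_+]$. By Schwarz reflection, $w_{ik}$ is also holomorphic outside $[t_-,t_+]$ and real on the real axis. Multiplying the ratios (5) along a path from the slack bus now continues $V$ and $\hat V$ to the stated domain.

For real $z>t_+$, Lemma 3.1 gives $x_i'\ge1$ and $w_{ik}'\ge1$. Since $2w_{ik}w_{ik}'=(x_ix_k)'>0$, we get $w_{ik}>0$.

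Finally, if $t_-=t_+$, then $x_i\equiv z$ for all $i$. Expanding (3) at $z=\infty$ then gives $q=0$ and $\phi=0$, contrary to $S\ne0$. ∎

### C. Feasible load levels and high-voltage solutions

On the convex set where $x\ge0$, $x_0=z>0$ and $x_ix_k\ge\phi_{ik}^2$ for all lines, define
$$F_i(x,z):=\sum_kc_{ik}\Big(x_i-\sqrt{x_ix_k-\phi_{ik}^2}\Big)+q_i .$$
Each $F_i$ is convex, because $\sqrt{\det}$ is concave on the positive semidefinite $2\times2$ matrices.

Where all the roots are positive, put $J=\partial F/\partial x$ and $b=-\partial F/\partial z$. Then $J$ is a Z-matrix whose off-diagonal entries are negative exactly on the lines. The vector $b$ is nonnegative, and is positive exactly at the neighbours of the slack bus. Proposition 1.1, applied to each irreducible block, shows that
$$Jv=b\ \text{ for some } v>0\quad\Longrightarrow\quad J\text{ is invertible and }J^{-1}\ge0. \tag{8}$$

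The next lemma plays the role of the supporting half-spaces in [9].

**Lemma 3.5.** *Let $\tilde V$ be an operating point at a level $1/\tilde z>0$, and put $\tilde x_i=\tilde z|\tilde V_i|^2$. Then for all $z>t_+$,*
$$\tilde x\le x(z)+(\tilde z-z)\,x'(z). \tag{9}$$

*Proof.* Write $\tilde z\,\tilde V_i\overline{\tilde V_k}=\tilde w_{ik}+\mathrm j\tilde\phi_{ik}$. By (1), the pair $(\tilde x,\tilde w)$ satisfies (3), and $\sum_kc_{ik}\tilde\phi_{ik}=p_i$. Thus $c_{ik}(\tilde\phi_{ik}-\phi_{ik})$ is a circulation, and it vanishes on every line that lies on no cycle. On the other lines $\phi_{ik}=0$. Hence $|\tilde\phi_{ik}|\ge|\phi_{ik}|$ on all lines. It follows that $\tilde w_{ik}\le(\tilde x_i\tilde x_k-\phi_{ik}^2)^{1/2}$, and so $F(\tilde x,\tilde z)\le0$.

By Theorem 3.4 we have $F(x(z),z)=0$ for $z>t_+$. Differentiation gives $Jx'(z)=b$, so $J^{-1}\ge0$ by (8). Convexity gives
$$0\ge F(\tilde x,\tilde z)\ge J(\tilde x-x(z))-b\,(\tilde z-z).$$
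Multiplying by $J^{-1}$ proves (9). ∎

**Lemma 3.6.** *If $t_+>0$, then $x(t_+):=\lim_{z\downarrow t_+}x(z)$ is a positive vector.*

*Proof.* The limit exists and is nonnegative, since $x$ is positive and increasing. Suppose that $x_i(t_+)=0$ for a load $i$. In the limit, (4) forces $\phi_{ik}=0$ and $w_{ik}(t_+)=0$ on all lines at $i$, and then (3) forces $q_i=0$.

For $z>t_+$, equation (3) now reads $\sum_kc_{ik}(\sqrt{x_i}-\sqrt{x_k})=0$. Hence $x_k(t_+)=0$ for all neighbours $k$ of $i$. Repeating this argument, we reach the slack bus, where $x_0=t_+>0$. This is a contradiction. ∎

**Theorem 3.7 (M2).** *A real load level $s\neq0$ is feasible if and only if $s_-\le s\le s_+$. In that case $V(s)$, extended by continuity to the finite endpoints, is a high-voltage solution.*

*Proof.* Replacing $S$ by $-S$ reflects $s$ and the measures $\nu_i$, so we may assume $s>0$. For $s<s_+$, the vector $V(s)$ is an operating point by Theorem 3.4. For $s=s_+<\infty$ the same holds by Lemma 3.6, (5) and continuity. If $\tilde z=1/s\ge t_+$, then letting $z\downarrow\tilde z$ in (9) gives $\tilde x\le x(\tilde z)$. This is the high-voltage property.

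Suppose now that there is an operating point with $0<\tilde z<t_+$. By (9),
$$x(z)\ge\tilde x+(z-\tilde z)\,x'(z)\qquad(z>t_+).$$
Hence $x'(z)$ stays bounded as $z\downarrow t_+$, and has a limit point $v\ge\mathbf 1$. Also $x(t_+)>\tilde x$, so all roots in $F$ are positive at $(x(t_+),t_+)$. At this point $Jv=b$, and $J$ is invertible by (8).

The implicit function theorem continues $x$ across $t_+$ as a positive real analytic function. Then every $1/\zeta_i$ is real analytic near $t_+$, so $t_+$ lies in none of the supports. Since $t_+>0$, this contradicts the definition of $t_+$. ∎

## IV. Completeness for aligned grids

Let $U_i^{(m)}$ be the Padé approximant of type $[m/m-1]$ to $U_i$, for $m\ge1$. It is determined by the first $2m$ Taylor coefficients. We identify it with a Gauss quadrature (Lemma 4.1), and then treat feasible and infeasible load levels in turn. Only $s>0$ is discussed, since the case $s<0$ is symmetric.

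### A. Feasible load levels

We recall the Gauss quadrature [19, Ch. 1]. Suppose that $\nu_i$ has more than $m$ points of support. Then its $m$-th orthogonal polynomial has $m$ simple zeros in $(t_-,t_+)$. These zeros carry a probability measure $\nu_i^{(m)}$ with the same moments as $\nu_i$ up to order $2m-1$. If $\nu_i$ has at most $m$ points of support, we put $\nu_i^{(m)}=\nu_i$.

**Lemma 4.1.** *We have*
$$\frac1{U_i^{(m)}(s)}=\int\frac{d\nu_i^{(m)}(t)}{1-st}. \tag{10}$$
*If $s>0$ is feasible, then $\nu_i^{(m)}$ is supported in $[t_-,1/s)$, and*
$$\frac1{U_i(s)}-\frac1{U_i^{(m)}(s)}=\min\int\frac{R(t)^2}{1-st}\,d\nu_i(t), \tag{11}$$
*where the minimum is over real polynomials $R$ with $\deg R\le m$ and $R(1/s)=1$.*

*Proof.* The right-hand side of (10) is a rational function of type $[m-1/m]$. It agrees with (7) up to $O(s^{2m})$ and equals $1$ at $0$. Its reciprocal is therefore $U_i^{(m)}$.

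If $s=s_+$, then (7) still holds by monotone convergence, and it is finite by Lemma 3.6. So $\nu_i$ has no atom at $1/s$, which gives the claim on the support.

If $\nu_i^{(m)}=\nu_i$, both sides of (11) vanish. Otherwise let $R_m$ be the orthogonal polynomial, normalized by $R_m(1/s)=1$. The function $(1-R_m(t)^2)/(1-st)$ is a polynomial of degree $2m-1$, so it has the same integral against $\nu_i$ and $\nu_i^{(m)}$. This gives equality in (11) for $R=R_m$.

Any other admissible polynomial is $R=R_m+(1-st)\tilde R$ with $\deg\tilde R<m$. By orthogonality, its integral exceeds that of $R_m$ by $\int(1-st)\tilde R^2\,d\nu_i\ge0$. ∎

**Theorem 4.2 (M3).** *Let $s>0$ be feasible. As $m\to\infty$, the numbers $U_i^{(m)}(s)$ decrease to the magnitude $U_i(s)$ of the high-voltage solution. Moreover,*
$$0\le1-\frac{U_i(s)}{U_i^{(m)}(s)}\le4\big(\sqrt\delta+\sqrt{1+\delta}\big)^{-4m},\qquad \delta:=\frac{1/s-t_+}{t_+-t_-}. \tag{12}$$

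*Proof.* The minimum in (11) is nonnegative and nonincreasing in $m$. This gives the monotonicity and the lower bound.

Take for $R$ the Chebyshev polynomial $T_m$, transplanted to $[t_-,t_+]$ and normalized at $1/s$. On this interval $|R|\le1/T_m(1+2\delta)$. By (7), the minimum is at most $T_m(1+2\delta)^{-2}/U_i(s)$. Since $T_m(1+2\delta)\ge\frac12(\sqrt\delta+\sqrt{1+\delta})^{2m}$, we obtain (12). This proves convergence for $s<s_+$.

For $s=s_+$, take $R(t)=((t-t_-)/(t_+-t_-))^m$. The measure $d\nu_i/(1-st)$ is finite and has no atom at $t_+$. The integral in (11) therefore tends to $0$ by dominated convergence. ∎

For a DC grid we have $U=V$, so Theorem 4.2 concerns HELM exactly as it is used. For a radial AC grid the phasors follow from the magnitudes by (4) and (5).

If a DC grid has nonnegative demands, then $s_-=-\infty$ [10, Sec. IV-A], and $\delta=s_+/s-1$ is the relative loading margin. With a margin of one percent, $m=39$ gives a relative error below $10^{-6}$ in every such grid.

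### B. Infeasible load levels

**Theorem 4.3 (M4).** *A load level $s>0$ is feasible if and only if no approximant $U_i^{(m)}$ vanishes in $(0,s]$. If $s$ is infeasible, there is a bus $i$ such that $U_i^{(m)}$ vanishes in $(0,s)$ for all large $m$.*

*Proof.* If $s$ is feasible, then (10) is finite and positive on $[0,s]$ by Lemma 4.1.

If $s$ is infeasible, then $t_+>1/s$ by Theorem 3.7. Choose $i$ with $t_+\in\operatorname{supp}\nu_i$. The measures $\nu_i^{(m)}$ lie in a fixed compact interval and their moments converge to those of $\nu_i$, so they converge weakly to $\nu_i$. For all large $m$, the measure $\nu_i^{(m)}$ thus has an atom at some $t>1/s$. By (10), $U_i^{(m)}$ vanishes at $1/t<s$. ∎

A single zero of a single approximant therefore proves that the power flow equations have no solution. For DC grids we can bound the order that is needed.

Let $\mathcal F$ be the set of demand vectors that have a positive operating point at level $1$. We use three facts from [9] and [10, Sec. IV], applied to each irreducible block of $L$:

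- $\mathcal F$ is convex;
- $\mathcal F$ contains every vector that is dominated by one of its elements;
- $\mathcal F$ contains every $P\ge0$ with $4L^{-1}P\le\mathbf 1$.

**Theorem 4.4 (M4).** *Consider a DC grid. Put $d_i=\sum_kc_{ik}$ and $h=\|L^{-1}d\|_\infty\ge1$. Let $s>s_+$, and put $\gamma=(t_+-1/s)/(t_+-t_-)$. There is an absolute constant $C_0$ such that, whenever*
$$m\ge C_0\,\gamma^{-1/2}\log(2h/\gamma),$$
*some $U_i^{(m)}$ vanishes in $(0,s)$.*

*Proof.* Below, $C$ denotes absolute constants. Put $\Lambda=t_+-t_-$, and note that $0<\gamma<1$. Suppose that no $U_i^{(m)}$ vanishes in $(0,s)$. Then the interval $I=[1/s-\Lambda,\,1/s]$ contains $0$ and the supports of all $\nu_i^{(m)}$.

Put $f_i(z)=zU_i^{(m)}(1/z)$ and $f_0(z)=z$, and consider the residuals
$$E_i(z)=f_i\sum_kc_{ik}(f_i-f_k)+zq_i .$$
They are holomorphic outside $I$, and $E_i=O(z^{2-2m})$ at infinity.

Let $e$ be the unit vector pointing to $z$ from the nearest point of $I$. For $t\in I$ we have $\operatorname{Re}(e/(z-t))\ge\operatorname{dist}(z,I)/|z-t|^2$. Hence (10) gives
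$$|f_i(z)|\le\frac{\max_{t\in I}|z-t|^2}{\operatorname{dist}(z,I)}. \tag{13}$$
The first-order term of (2) shows that $q=L\mu$, where $\mu_i=\int t\,d\nu_i\in[t_-,t_+]$. Thus $|q_i|\le d_i\Lambda$.

Let $\Phi$ map the exterior of $I$ conformally onto the exterior of the unit disc, fixing $\infty$. Put
$$z_1=1/s+\tfrac12\gamma\Lambda=t_+-\tfrac12\gamma\Lambda,\qquad \rho=|\Phi(z_1)|=1+\gamma+\sqrt{2\gamma+\gamma^2}.$$
The ellipse $|\Phi|=\sqrt\rho$ lies within $C\Lambda$ of the origin and at distance at least $\gamma\Lambda/10$ from $I$. On it, (13) gives $|E_i|\le Cd_i\Lambda^2\gamma^{-2}$. We apply the maximum principle to $E_i\Phi^{2m-2}$ outside this ellipse and use $z_1\ge\gamma\Lambda/2$. This gives
$$z_1^{-2}|E_i(z_1)|\le\varepsilon d_i,\qquad \varepsilon:=C\gamma^{-4}\rho^{1-m}.$$

The positive vector $U^{(m)}(1/z_1)$ is an operating point for the demands $q/z_1-z_1^{-2}E(z_1)$. By domination, $q/z_1-\varepsilon d\in\mathcal F$. Also $d/(4h)\in\mathcal F$. A convex combination of these two vectors equals $q/((1+4h\varepsilon)z_1)$, so $t_+\le(1+4h\varepsilon)z_1$ by Theorem 3.7.

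Since $z_1\le\Lambda$, it follows that $\gamma\le8h\varepsilon$. As $\log\rho\ge\frac12\sqrt\gamma$, this means $m\le1+2\gamma^{-1/2}\log(Ch\gamma^{-5})$. This contradicts the hypothesis if $C_0$ is large enough. ∎

## V. A counterexample for AC grids

Without alignment, two complex conjugate branch points can lie close to the real axis. The operable solution passes between them, while the Padé approximants go around them. We first state two auxiliary lemmas, whose proofs are in the Appendix, and then construct the example (Theorem 5.3).

Let $Z=Y_{LL}^{-1}$. For two load buses $1$ and $2$, put
$$\epsilon_1=Z_{11}/Z_{12},\qquad \epsilon_2=Z_{12}/Z_{22}.$$

**Lemma 5.1.** *The numbers $|\epsilon_1|$ and $|\epsilon_2|$ can simultaneously be made arbitrarily small, both in a radial grid with four buses and in a grid whose lines all have positive resistance and reactance.*

For $0<r\le\frac14$, let
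$$G_r=\{s\in\mathbb C:\ |s|\le1/r,\ |s-1|\ge r,\ |s+1|\ge r\}.$$

**Lemma 5.2.** *Let $0<\eta<1$ and $1728\,(3r)^{1/8}\le\eta$. Let $f$ be holomorphic near $G_r$, with $|f|\le2$ on $G_r$. Let $\Pi$ be its Padé approximant of type $[l/m]$, where $|l-m|\le1$ and $N:=\max(l,m)\ge4$. Then $|\Pi-f|\le2^{-N}$ on $[2,3]$, outside a set of Lebesgue measure at most $\eta$.*

**Theorem 5.3 (M5).** *Let $0<\eta<1$. In each of the two classes of Lemma 5.1 there is a grid with the following properties.*

*i) The operable solution $V^\sharp(s)$ exists for all $s\in[0,3]$, and $|V_2^\sharp(s)|\ge\frac74$ on $[2,3]$.*

*ii) For $s\in[2,3]$ there is a second operating point $V^\flat(s)$, with $|V_2^\flat(s)|\le\frac54$.*

*iii) Every Padé approximant of $V_2$ with $|l-m|\le1$ and $N=\max(l,m)\ge4$ lies within $2^{-N}$ of $V_2^\flat$ on $[2,3]$, outside a set of measure at most $\eta$. The same holds for the approximants of $U_2$, with $|V_2^\flat|$ in place of $V_2^\flat$.*

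*Consequently, any sequence of such approximants with $N\to\infty$ converges to the operable value on at most a fraction $\eta$ of the interval $[2,3]$. It does not converge to that value in capacity either.*

*Proof.* Fix $r$ as in Lemma 5.2. For $a>0$, let $\bar S_1=-1/Z_{12}$ and $\bar S_2=a/Z_{22}$, and let all other demands vanish. The germ is then determined by
$$V_1=1+\frac{\epsilon_1s}{\hat V_1}-\frac{\epsilon_2as}{\hat V_2},\qquad V_2=1+\frac{s}{\hat V_1}-\frac{as}{\hat V_2}, \tag{14}$$
together with the two equations obtained by exchanging $V$ and $\hat V$ and conjugating $\epsilon=(\epsilon_1,\epsilon_2)$. The other voltages are affine functions of $s/\hat V_1$ and $s/\hat V_2$.

For $\epsilon=0$, these four equations are solved by $V_1=\hat V_1=1$ and $V_2=\hat V_2=u$, where $u\neq0$ and
$$u^2-(1+s)u+as=0. \tag{15}$$
The Jacobian determinant at this solution is $1-(as/u^2)^2$.

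*The branch $V^\flat$.* For $a=1$, the constant $u=1$ solves (15), and the determinant $1-s^2$ does not vanish on the compact set $G_r$. We apply the implicit function theorem uniformly on $G_r$. For all $(a,\epsilon)$ close enough to $(1,0)$, it gives a single-valued holomorphic solution $(V^\flat,\hat V^\flat)$ near $G_r$, whose four components lie within $\frac14$ of $1$.

This solution coincides with the germ near $s=0$. Since $G_r$ is connected and symmetric, $\hat V^\flat(s)=\overline{V^\flat(\bar s)}$ throughout $G_r$. This proves ii). Lemma 5.2, applied to $V_2^\flat$ and to $(V_2^\flat\hat V_2^\flat)^{1/2}$, proves iii).

*The branch $V^\sharp$.* Fix $a<1$ in this neighbourhood of $1$. For $s\ge0$, the discriminant of (15) is $(1-s)^2+4(1-a)s>0$. The roots therefore satisfy $0\le u_-<u_+$, with $u_+(0)=1$ and $u_+(s)\ge\max(1,s)$. Since $as/u_+^2=u_-/u_+<1$, the Jacobian is nonsingular along $u_+$.

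For small $\epsilon$, the germ thus continues along $[0,3]$, with a nonsingular Jacobian and with $V_2$ within $\frac14$ of $u_+$. This proves i). Lemma 5.1 supplies grids with $\epsilon$ as small as required.

*The last claims.* If a sequence of approximants converges to the operable value at some $s\in[2,3]$, then $s$ lies in all but finitely many of the exceptional sets in iii). By Fatou's lemma, such $s$ form a set of measure at most $\eta$. Finally, each approximant differs from the operable value by more than $\frac14$ on a subset of $[2,3]$ of measure at least $1-\eta$. Such a set has capacity at least $(1-\eta)/4$. ∎

**Remark 5.4.** The failure in Theorem 5.3 cannot be seen from the power mismatch, because $V^\flat$ solves (1) exactly. The grids have no shunts and no voltage-controlled buses, so the example does not depend on how those are embedded. Their impedances are extreme, and we make no claim about how often the failure occurs in practice.

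## VI. Conclusion

We have decided the completeness claim for the holomorphic embedding method. For DC grids, and for the voltage magnitudes of radial AC grids with a uniform R/X ratio, the method is complete in a strong sense. The approximants are upper bounds that converge to the high-voltage solution at every feasible load level, and they certify infeasibility at every other level. The reason is that the M-matrix structure of the real Jacobian persists in the imaginary part of the complex one. For general AC grids the claim is false, even in the weak sense of convergence in capacity.

Our results do not cover meshed grids with a uniform R/X ratio and arbitrary demands, or radial grids of inductive lines with different R/X ratios. Voltage-controlled buses and the effect of rounding errors are further subjects for study.

## Appendix

### A. Proof of Lemma 5.1

*The radial grid.* Join an auxiliary bus $3$ to the buses $0$, $1$ and $2$ by the impedances $\mathrm j$, $\mathrm j(\tau-1)$ and $\mathrm j/\tau$, where $0<\tau<1$. The second of these lines is a series capacitor. Then $Z_{11}=\mathrm j\tau$, $Z_{12}=\mathrm j$ and $Z_{22}=\mathrm j(1+1/\tau)$. Hence $|\epsilon_1|,|\epsilon_2|\le\tau$.

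*The meshed grid.* We use the classical fact that passive networks with two kinds of elements can amplify voltage [20]. Start with the buses $0$ and $A_0:=1$. To *attach* a new bus to an ordered pair of buses at level $l$ means to join it to the first by the impedance $K^l$ and to the second by $\mathrm jK^l$. For $l=1,\dots,\kappa$, attach $B_l$ to $(0,A_{l-1})$ at level $2l-1$, and then attach $A_l$ to $(B_l,A_{l-1})$ at level $2l$.

The matrix $e^{\mathrm j\pi/4}Y_{LL}$ has a positive definite Hermitian part. So $Y_{LL}$ is nonsingular and $Z_{11}\neq0$. The ratio $Z_{A_\kappa1}/Z_{11}$ is the potential of $A_\kappa$ when bus $0$ is held at $0$, bus $1$ is held at $1$, and no current is injected elsewhere.

Multiply Kirchhoff's equation at the bus of level $l$ by $K^l$, and let $K\to\infty$. The limiting system is triangular and nonsingular. It states that a bus attached to $(X,X')$ has the potential
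$$\tfrac{1+\mathrm j}2\,V_X+\tfrac{1-\mathrm j}2\,V_{X'}.$$
Applying this twice gives $V_{A_l}=(1-\mathrm j/2)V_{A_{l-1}}$. Thus $|Z_{A_\kappa1}/Z_{11}|\to(\sqrt5/2)^\kappa$, which is as large as we wish.

Now join bus $2$ to $A_\kappa$ by a single line. Then $Z_{12}=Z_{A_\kappa1}$, so $|\epsilon_1|$ is small. Increasing the impedance of this line makes $|Z_{22}|$ arbitrarily large and leaves $Z_{11}$ and $Z_{12}$ unchanged. Finally, a small perturbation makes all resistances and reactances positive. ∎

### B. Proof of Lemma 5.2

Write $\Pi=A/B$, where $A$ and $B$ have degree at most $N$ and $Bf-A=O(s^{2N})$. Normalize $B$ in terms of its zeros $\sigma_k$ by
$$B(\sigma)=\prod_{|\sigma_k|\le4}(\sigma-\sigma_k)\prod_{|\sigma_k|>4}(1-\sigma/\sigma_k).$$
Put $R(\sigma)=(\sigma^2-1)^{\lfloor N/4\rfloor}$, and note that $\lfloor N/4\rfloor\ge N/8$. For $s\in[2,3]$, Cauchy's formula gives
$$\frac{R(s)\,(Bf-A)(s)}{s^{2N}}=\frac1{2\pi\mathrm j}\oint_{\partial G_r}\frac{R(\sigma)B(\sigma)f(\sigma)}{\sigma^{2N}(\sigma-s)}\,d\sigma .$$
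The term with $A$ does not contribute. Indeed, its integrand is holomorphic inside the two small circles and outside the large one, and is $O(\sigma^{-2})$ at infinity.

On the small circles we have
$$|B|\le6^N,\qquad |R|\le(3r)^{N/8},\qquad |\sigma|^{-2N}\le2^N.$$
On the large circle we have
$$|B|\le(2/r)^N,\qquad |R|\le2^Nr^{-N/2},\qquad |\sigma|^{-2N}=r^{2N}.$$
In both cases $|RB\sigma^{-2N}|\le12^N(3r)^{N/8}$. Moreover, $\frac1{2\pi}\oint|d\sigma|/|\sigma-s|\le5$, $|R(s)|\ge1$ and $s^{2N}\le9^N$. Hence
$$|(Bf-A)(s)|\le10\cdot108^N(3r)^{N/8}.$$

By a theorem of Pólya [21], a monic polynomial of degree $n'\ge1$ has modulus at most $(\eta/4)^{n'}$ only on a subset of $\mathbb R$ of measure at most $\eta$. We apply this to the first product in $B$. Each factor of the second product has modulus at least $\frac14$ on $[2,3]$. Thus $|B(s)|\ge(\eta/4)^N$ on $[2,3]$ outside a set of measure at most $\eta$, and there
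$$|f(s)-\Pi(s)|\le10\Big(\frac{432\,(3r)^{1/8}}\eta\Big)^N\le10\cdot4^{-N}\le2^{-N}.\qquad∎$$
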